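\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\an}{\operatorname{an}}
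\newcommand{\op}{\operatorname{op}}

\title[Poset schemes and antiholomorphic forms]
{Poset schemes, antiholomorphic forms and Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Lunts: in characteristic zero,
the varieties which can be categorically resolved by a smooth poset
scheme are exactly the Du Bois ones. The argument is carried all the
way down to resolution of singularities and classical Hodge symmetry.
It uses neither mixed Hodge theory nor the filtered de Rham-Du Bois
complex, and it does not assume the splitting criterion of Kov\'acs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Categorical resolutions by poset schemes}
A DG algebra is {\it smooth} when it is perfect as a bimodule over
itself. Write $D(X)$ for the derived category of quasi-coherent
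sheaves on a scheme $X.$ In the sense of \cite{Lu1}, a {\it
categorical resolution} of $X$ is a functor $D(X)\to D(A)$ which is
given by a DG bimodule and is fully faithful on perfect complexes,
the DG algebra $A$ being smooth.

Geometric candidates for $D(A)$ come from {\it smooth poset schemes},
that is, from diagrams $\cX$ of smooth schemes indexed by a finite
poset. The category $D(\cX)$ has the required form, and every
morphism $\sigma:\cX\to X$ gives a functor $\bL\sigma^*:D(X)\to
D(\cX).$ Lunts \cite[Thm.~1.3]{Lu2} determined which $X$ can be
resolved in this way. Our purpose is to give a simpler proof of his
result (=Theorem \ref{main}).

\begin{theo}\label{intro-main}
A reduced separated scheme of finite type over a field of
characteristic zero admits a categorical resolution by a smooth poset
scheme if and only if its singularities are Du Bois.
\end{theo}

The terms of $\cX$ are not assumed to be proper over $X$ or
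quasi-projective.

\subsection{Du Bois singularities without mixed Hodge theory}
The substance of the theorem is the ``only if'' part. When $\cX$ is a
single resolution of $X,$ it already says that rational singularities
are Du Bois \cite{Kov},\cite{Sa}.

Lunts takes a cubical hyperresolution of the whole diagram $\cX\to X$
and deduces from the theory of \cite{GNPP} that the map from $\cO_X$
to the Du Bois complex $\underline{\Omega}^0_X$ has a left inverse.
He then quotes the theorem of Kov\'acs \cite[Thm.~2.3]{Kov} that this
forces $X$ to be Du Bois. That theorem rests on the degeneration of
the Hodge spectral sequence of a singular proper variety \cite{DuB},
and so on mixed Hodge theory \cite{De2}. The other approaches to it
that we know use the same degeneration or mixed Hodge modules; see
\cite{Sa} and the stronger injectivity theorems of
\cite{KS},\cite{GM},\cite{CDO}.

If these results are granted, the deduction in \cite{Lu2} is short.
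What we simplify is the complete argument. We replace the theories
just mentioned by two facts, each proved directly in at most a page.

1) There is a complex of flasque sheaves $I_Y,$ strictly functorial
in the scheme $Y,$ which resolves $\cO_Y$ when $Y$ is smooth and
satisfies descent for blow-ups. It represents
$\underline{\Omega}^0_Y,$ and a categorical resolution visibly splits
$\cO_X\to I_X.$ The diagram $\cX$ never has to be resolved.

2) For proper $Y$ the map $H^i(Y,\cO_Y)\to H^i(Y,I_Y)$ is surjective.
This is where mixed Hodge theory is normally used. We note instead
that on a smooth proper complex variety the antiholomorphic forms
split the map $\bR\Gamma(\bbC)\to\bR\Gamma(\cO)$ {\it on the level of
complexes, compatibly with all pullbacks}. Such a splitting passes to
any diagram of smooth proper varieties. No weights, Hodge filtrations
or degeneration arguments are needed.

A single commutative square then shows that 1) and 2) are
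incompatible at a generic point of the non Du Bois locus.

The plan of splitting $\cO_X\to\underline{\Omega}^0_X$ is that of
Kov\'acs and Lunts, and our last step is a version of the
compactification argument in \cite[Lemma 2.2]{Kov}. The statements 1)
and 2) are not new. For the cdh and h topologies 1) is found in
\cite{CHSW},\cite{Lee},\cite{HJ}, and Godfrey and Murayama \cite{GM}
combine it with the argument of Kov\'acs. Our proof of 1) takes the
blow-up sequence from \cite{SV} and follows the spirit of
Voevodsky's comparison of cdh and Nisnevich cohomology
\cite[Lecture 13]{MVW}. The properties of antiholomorphic forms used
in 2) are classical, as is the use of forms on a diagram of manifolds
\cite[\S4]{GS}. We have not seen 2) proved in this way, although the
observation may be known to experts.

\subsection{Organization of the paper}
Part 1 fixes the definitions and translates the theorem into a
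statement about $\bR\sigma_*\cO_{\cX}.$ Part 2 proves 1), 2) and the
theorem. In the appendix we check that $D(\cX)$ is a smooth category.
This justifies the term ``categorical resolution'' and is not used
elsewhere. Proposition \ref{criterion} and Proposition \ref{smooth}
are due to Lunts \cite[Prop.~7.2, Thm.~5.1]{Lu2}. We prove both, so
that no result of \cite{Lu2} is assumed.

The definition of Du Bois singularities presupposes that a variety
has a cubical hyperresolution. Apart from this and standard sheaf
theory, Part 2 uses the following classical results.

\medskip

\noindent{\bf (R)} \cite{Hi} Let $T$ be a smooth connected variety in
characteristic zero and $V\to T$ a proper morphism with a section
over a dense open subset. Then some composition $T'\to T$ of blow-ups
with smooth nowhere dense centers factors through $V.$

\smallskip

\noindent{\bf (H)} Let $Z$ be a smooth proper complex scheme. Then
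global holomorphic forms on $Z$ are closed, and the conjugates of the
holomorphic $q$-forms map isomorphically onto the Dolbeault group
$H^{0,q}(Z).$ (For nonprojective $Z$ see \cite[Prop.~5.3]{De1}.)

\smallskip

\noindent{\bf (G)} \cite[Exp.~XII]{SGA1} For a proper complex scheme
$Y$ one has $H^i(Y,\cO_Y)=H^i(Y^{\an},\cO_{Y^{\an}}).$

\part{Poset schemes and hyperresolutions}

\section{Direct images and categorical resolutions}

Let $k$ be a field of characteristic zero. All schemes are separated
and of finite type over $k,$ and all posets are finite. We write
$H^i$ also for hypercohomology. Unless another flasque resolution is
specified, $\bR\Gamma$ is computed with the Godement resolution, so
that it is a functor to complexes.

\begin{defi}
A {\rm poset scheme} $\cX$ consists of schemes $X_\alpha,$ indexed by
a poset $S,$ and a transitive system of morphisms
$f_{\alpha\beta}:X_\alpha\to X_\beta$ for $\alpha\geq\beta.$ It is
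{\rm smooth} if every $X_\alpha$ is smooth. A {\rm quasi-coherent
sheaf} $F$ on $\cX$ consists of sheaves $F_\alpha\in\Qcoh X_\alpha$
and a transitive system of maps $F_\beta\to f_{\alpha\beta
*}F_\alpha.$
\end{defi}

These sheaves form an abelian category $\Qcoh\cX,$ with kernels and
colimits computed termwise. The exact functor $F\mapsto F_\beta$ has
a left adjoint $j_{\beta+}$ and a right adjoint $j_{\beta*},$ given
by
$$(j_{\beta+}M)_\alpha=f_{\alpha\beta}^*M\quad(\alpha\geq\beta),
\qquad (j_{\beta*}M)_\alpha=f_{\beta\alpha*}M\quad(\alpha\leq\beta),$$
the other components being zero. The functors $j_{\beta+}$ supply
generators, so $\Qcoh\cX$ is a Grothendieck category. Let $D(\cX)$ be
its derived category.

A morphism $\sigma:\cX\to X$ to a scheme is a compatible family of
morphisms $\sigma_\alpha:X_\alpha\to X.$ The termwise pullback
$\sigma^*$ has the right adjoint
$\sigma_*F=\varprojlim\sigma_{\alpha*}F_\alpha.$ The functor
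$\bL\sigma^*$ is defined by h-flat resolutions
\cite[Prop.~1.1]{AJL} and $\bR\sigma_*$ by h-injective ones. They are
adjoint, as the derived functors of an adjoint pair are whenever both
exist \cite{St}.

Given complexes $K_\alpha$ with transitive maps $K_\beta\to K_\alpha$
for $\alpha\geq\beta,$ we denote by $\holim K_\alpha$ the total
complex of
$$\bigoplus_{\alpha_0}K_{\alpha_0}\to
\bigoplus_{\alpha_0<\alpha_1}K_{\alpha_1}\to
\bigoplus_{\alpha_0<\alpha_1<\alpha_2}K_{\alpha_2}\to\dots$$
with the usual alternating differential. There are finitely many
summands, so $\holim$ preserves termwise quasi-isomorphisms.

\begin{lemma}\label{holim}
For $F\in D^+(\cX)$ we have
$\bR\sigma_*F=\holim\bR\sigma_{\alpha*}F_\alpha.$
\end{lemma}

\begin{proof}
Every sheaf on $\cX$ embeds in a finite sum of injective objects of
the form $J=j_{\beta*}M,$ with $M$ injective in $\Qcoh X_\beta.$ The
components of $J$ are flasque \cite[Ex.~III.3.6]{Ha}. So it is enough
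to see that $\sigma_*J\to\holim\sigma_{\alpha*}J_\alpha$ is a
quasi-isomorphism. The target is the simplicial cochain complex of
the poset $\{\alpha\leq\beta\}$ with coefficients in
$\sigma_{\beta*}M=\sigma_*J.$ This poset is contractible because it
has a greatest element.
\end{proof}

Thus $\bR\sigma_*$ commutes on $D^+$ with localization on $X.$ As a
complex of abelian sheaves, $\bR\sigma_*F$ can be computed from any
compatible system of bounded below flasque resolutions of the
$F_\alpha.$

\begin{defi}
Let $\cX$ be smooth. A morphism $\sigma:\cX\to X$ is a {\rm
categorical resolution} if $\bL\sigma^*$ is fully faithful on perfect
complexes.
\end{defi}

By Proposition \ref{smooth} this agrees with the terminology of the
introduction.

\begin{prop}\label{criterion}
Let $\cX$ be smooth. Then $\sigma:\cX\to X$ is a categorical
resolution if and only if $\cO_X\to\bR\sigma_*\cO_{\cX}$ is a
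quasi-isomorphism.
\end{prop}

\begin{proof}
For a perfect complex $P$ let $C_P$ be the cone of
$P\to\bR\sigma_*\bL\sigma^*P.$ By adjunction, full faithfulness means
that $\Hom(P',C_P)=0$ for all perfect $P$ and $P'.$ Perfect complexes
generate $D(X)$ \cite[Thm.~3.1.1]{BoVdB}, so this means that all
$C_P$ vanish. By Lemma \ref{holim} the vanishing of $C_P$ can be
checked locally, and locally $P$ is obtained from $\cO_X$ by finitely
many shifts and cones.
\end{proof}

\section{Blow-up squares and cubical hyperresolutions}

\begin{defi}
A {\rm blow-up square} is a commutative diagram of schemes
\begin{equation}\label{square}
\begin{CD}
E @>>> Y'\\
@VVV @VV{p}V\\
W @>>> Y
\end{CD}
\end{equation}
in which the rows are closed embeddings, $p$ is proper,
$E=p^{-1}(W)$ as a set, and $Y'\setminus E\to Y\setminus W$ is an
isomorphism. A contravariant functor $F$ from schemes to complexes
{\rm has descent} if for every such square the total complex of
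$$F(Y)\to F(Y')\oplus F(W)\to F(E)$$
is acyclic.
\end{defi}

An {\it $n$-cube} is a poset scheme indexed by the subsets of
$\{1,\dots,n\}.$ One can enlarge it to an $(n+1)$-cube as follows.
View it as a morphism $B\to A$ of $(n-1)$-cubes. Choose a commutative
square of $(n-1)$-cubes which has $B$ as its lower right corner and
is termwise a blow-up square. Then replace this corner by $A,$
composing with $B\to A.$

Start from the $1$-cube $\id:X\to X$ and enlarge it several times. If
all the terms $Z_\alpha$ with $\alpha\neq\emptyset$ of the resulting
cube are smooth, we call the poset scheme
$\cZ=\{Z_\alpha\}_{\alpha\neq\emptyset},$ with its morphism $\pi$ to
$Z_\emptyset=X,$ a {\it hyperresolution} of $X.$ Each $Z_\alpha$ is
proper over $X.$ The cubical hyperresolutions of \cite{GNPP}, which
are the ones used in \cite{Lu2}, have this form by definition, and
every reduced scheme has one \cite[Exp.~I, Thm.~2.15]{GNPP}.

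\begin{defi}
A reduced scheme $X$ is {\rm Du Bois} if $\cO_X\to\bR\pi_*\cO_{\cZ}$
is a quasi-isomorphism for a hyperresolution $\pi:\cZ\to X.$
\end{defi}

Corollary \ref{compare} will show that the choice of $\cZ$ does not
matter.

\begin{lemma}\label{cubical}
If $F$ has descent and $\cZ\to X$ is a hyperresolution, then
$F(X)\to\holim F(Z_\alpha)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For a cube $Q$ let $t(Q)$ be the total complex of
$$F(Q_\emptyset)\to\bigoplus_{|\alpha|=1}F(Q_\alpha)\to
\bigoplus_{|\alpha|=2}F(Q_\alpha)\to\dots$$
It is acyclic for the cube $\id:X\to X.$ Suppose it is acyclic for
$B\to A,$ so that $t(A)\to t(B)$ is a quasi-isomorphism. For the
square of cubes chosen in an enlargement, $t$ is acyclic by descent,
and it stays so when $B$ is replaced by $A.$ By induction $t$ is
acyclic for the final cube.

It remains to compare the part $|\alpha|\geq1$ of this complex with
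$\holim F(Z_\alpha).$ Nonempty subsets $\alpha$ are the faces of a
simplex, and chains of them are the faces of its barycentric
subdivision. Subdivision thus gives a map from the second complex to
the first, compatible with the maps from $F(X).$ Filter both by the
size of the index $\alpha$ in $F(Z_\alpha).$ On the graded pieces we
get a quasi-isomorphism, since subdivision does not change the
cohomology of a face modulo its boundary.
\end{proof}

\part{Du Bois singularities}

\section{A functorial resolution of the structure sheaf}

An {\it elementary cover} of a scheme $Y$ is either a finite open
cover or a pair $\{Y'\to Y,\ W\to Y\}$ coming from a blow-up square.
Elementary covers are stable under base change. Hence their finite
iterates are the covers of a Grothendieck pretopology on the category
of schemes; it defines the rh topology of \cite{GL}. Every scheme is
covered by integral ones. Indeed, take $Y'=\emptyset$ and
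$W=Y_{\rm red},$ and then split off the irreducible components one at
a time.

Fix an injective resolution $I$ of the abelian rh sheaf associated
with the presheaf $\cO:Y\mapsto\Gamma(Y,\cO_Y).$ Put
$$N=\Cone(\cO\to I)[-1].$$
Restricting to the open subsets of a scheme $Y,$ we get an exact
triangle
$$N_Y\to\cO_Y\to I_Y$$
of complexes of Zariski sheaves in nonnegative degrees. These
complexes are strictly functorial in $Y.$ All cohomology below is
taken in the Zariski topology, except on analytic spaces.

\begin{lemma}\label{I-descent}
The sheaves $I^n_Y$ are flasque, and the functor $Y\mapsto I(Y)$ has
descent.
\end{lemma}

\begin{proof}
Let $\bbZ(Y)$ be the rh sheaf associated with
$T\mapsto\bbZ[\Hom(T,Y)],$ so that $I^n(Y)=\Hom(\bbZ(Y),I^n).$ An
open or closed embedding $V\subset Y$ gives a monomorphism
$\bbZ(V)\to\bbZ(Y),$ and hence a surjection $I^n(Y)\to I^n(V).$ This
proves the first claim.

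For a square \eqref{square} consider the map
$$\bbZ(Y')/\bbZ(E)\to\bbZ(Y)/\bbZ(W).$$
It is surjective because $\{Y',W\}$ is a cover. Let $T$ be integral
and let $g:T\to Y'$ not factor through $E.$ Then $g$ sends the
generic point to $Y'\setminus E=Y\setminus W.$ So $pg$ does not
factor through $W,$ and it determines $g$ because $Y'$ is separated.
Thus before sheafification our map is injective on integral schemes.
These cover every scheme, so the map of sheaves is an isomorphism.
Therefore $p^*$ identifies the kernels of the surjections
$I^n(Y)\to I^n(W)$ and $I^n(Y')\to I^n(E),$ which gives descent.
\end{proof}

\begin{prop}\label{I-smooth}
For smooth $T$ the map $\cO_T\to I_T$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We show by induction on $i$ that $\cH^i(N_T)=0$ for all smooth $T.$
This is clear for $i<0.$ Assume it in degrees less than $i,$ and put
$h(Y)=H^i(Y,N_Y)$ for any scheme $Y.$ For smooth $T$ we then have
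$$H^{i-1}(T,N_T)=0,\qquad h(T)=\Gamma(T,\cH^i(N_T)).$$
In particular $h$ is a Zariski sheaf on each smooth scheme, and we
must show that it vanishes there.

\medskip

\noindent{\bf Step 1.} {\it Let $T'\to T$ be the blow-up of a smooth
scheme along a smooth nowhere dense center $W.$ Then $h(T)\to h(T')$
is injective.}

The exceptional divisor $E$ is a projective bundle over $W.$ We have
$H^\bullet(T,\cO)=H^\bullet(T',\cO)$ and
$H^\bullet(W,\cO)=H^\bullet(E,\cO),$ so $\bR\Gamma(-,\cO)$ satisfies
the descent condition for this square. By Lemma \ref{I-descent} so
does $\bR\Gamma(-,I),$ and hence so does $\bR\Gamma(-,N).$ This gives
an exact sequence
$$0=H^{i-1}(E,N_E)\to h(T)\to h(T')\oplus h(W).$$
A class in $h(T)$ which vanishes on $T'$ vanishes on $E.$ It then
vanishes on $W,$ because $E\to W$ has sections Zariski locally. So it
is zero.

\medskip

\noindent{\bf Step 2.} Call $c\in h(Y)$ {\it negligible} if $g^*c=0$
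for every morphism $g:T\to Y$ with $T$ smooth and connected. {\it If
$c$ is negligible on each member of an elementary cover, then $c$ is
negligible.}

For an open cover this holds because $h$ is a sheaf on $T.$ Consider
a cover $\{Y',W\}.$ If $g$ factors through $W,$ then $g^*c=0.$
Otherwise $g$ lifts to $Y'$ over a dense open subset of $T.$ By (R),
applied to $Y'\times_YT\to T,$ it lifts to $Y'$ after a sequence of
blow-ups $T'\to T$ with smooth centers. Then $g^*c$ vanishes on $T',$
and so on $T$ by Step 1.

\medskip

\noindent{\bf Step 3.} Let $T$ be smooth and $c\in h(T).$ Zariski
locally $c$ is represented by a cocycle of $N.$ The rh sheafification
of $N$ is acyclic by construction, so $c$ vanishes on the members of
some finite iterate of elementary covers. By Step 2 it is negligible,
and therefore it is zero on each component of $T.$
\end{proof}

\begin{cor}\label{compare}
a) Let $\sigma:\cX\to X$ be a morphism with $\cX$ smooth. In the
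derived category of abelian sheaves on $X,$ the adjunction map
factors as
$$\cO_X\to I_X\to\bR\sigma_*\cO_{\cX}.$$

b) If $\sigma$ is a hyperresolution, the second arrow is an
isomorphism. Hence a reduced scheme $X$ is Du Bois if and only if
$N_X$ is acyclic.
\end{cor}

\begin{proof}
The complexes $I_{X_\alpha}$ are compatible flasque resolutions of
the sheaves $\cO_{X_\alpha}.$ So
$\bR\sigma_*\cO_{\cX}=\holim\sigma_{\alpha*}I_{X_\alpha}$ by Lemma
\ref{holim}, and the second arrow in a) is given by pullback. For b)
apply Lemma \ref{cubical} to the functor $I$ over each open subset of
$X.$
\end{proof}

\section{Antiholomorphic forms on a hyperresolution}

\begin{prop}\label{hodge}
Let $Y$ be a reduced proper scheme. Then
$H^i(Y,\cO_Y)\to H^i(Y,I_Y)$ is surjective for all $i.$
Equivalently, $H^i(Y,N_Y)\to H^i(Y,\cO_Y)$ is injective for all $i.$
\end{prop}

\begin{proof}
Choose a hyperresolution $\cZ\to Y.$ Its terms are smooth and proper.
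Write $H^i(\cZ,-)$ for the cohomology of
$\holim\bR\Gamma(Z_\alpha,-).$ By Corollary \ref{compare} we must
show that $H^i(Y,\cO)\to H^i(\cZ,\cO)$ is surjective.

Extension of the base field does not affect this assertion. The
finitely many cubes used to build $\cZ$ are defined over a finitely
generated subfield of $k,$ and that subfield embeds in $\bbC.$ So we
may take $k=\bbC,$ and by (G) we may work with analytic spaces.
Consider the commutative diagram
$$\begin{CD}
H^i(Y^{\an},\bbC) @>>> H^i(Y^{\an},\cO)\\
@V{a}VV @VVV\\
H^i(\cZ^{\an},\bbC) @>{b}>> H^i(\cZ^{\an},\cO).
\end{CD}$$
It suffices to prove that $a$ and $b$ are surjective.

For a square \eqref{square} with $q:E\to Y,$ the total complex of
$$\bbC_Y\to\bR p_*\bbC_{Y'}\oplus\bbC_W\to\bR q_*\bbC_E$$
is acyclic in the classical topology. Indeed, this is clear away from
$W,$ and at a point $y\in W$ both direct images have the stalk
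$\bR\Gamma(p^{-1}(y),\bbC)$ by proper base change. So the functor
$\bR\Gamma((-)^{\an},\bbC)$ has descent, and $a$ is an isomorphism by
Lemma \ref{cubical}.

For a smooth proper $Z$ let $\cA^\bullet(Z)$ be the de Rham complex
of complex valued $C^\infty$ forms, and $\cA^{0,\bullet}(Z)$ the
Dolbeault complex. The projection to forms of type $(0,\bullet)$ is a
map of fine resolutions which extends $\bbC\to\cO$ and commutes with
holomorphic pullbacks. Let $\overline{\Omega}^\bullet(Z)$ consist of
the conjugates of global holomorphic forms, with zero differential.
By (H) we have maps of complexes
$$\overline{\Omega}^\bullet(Z)\hookrightarrow\cA^\bullet(Z)\to
\cA^{0,\bullet}(Z)$$
whose composition is a quasi-isomorphism. The pullback of a
holomorphic form is holomorphic, so this sequence is a functor of
$Z.$ Hence the composition
$$\holim\overline{\Omega}^\bullet(Z_\alpha)\to
\holim\cA^\bullet(Z_\alpha)\to\holim\cA^{0,\bullet}(Z_\alpha)$$
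is a quasi-isomorphism as well. Its second arrow induces $b,$ so $b$
is surjective.
\end{proof}

\section{Categorical resolutions and Du Bois singularities}

\begin{theo}\label{main}
Let $X$ be a reduced scheme. The following are equivalent.

1) $X$ is Du Bois.

2) There is a categorical resolution $\sigma:\cX\to X$ by a smooth
poset scheme.
\end{theo}

\begin{proof}
Choose a hyperresolution $\pi:\cZ\to X.$ If $X$ is Du Bois, then
$\pi$ is a categorical resolution by Proposition \ref{criterion}.

Conversely, assume 2). By the same proposition
\begin{equation}\label{hyp}
\cO_X\stackrel{\sim}{\longrightarrow}\bR\sigma_*\cO_{\cX}.
\end{equation}
The $Z_\alpha$ are proper over $X,$ so the cone of
$\cO_X\to\bR\pi_*\cO_{\cZ}$ has bounded coherent cohomology. The
support $\Sigma$ of this cohomology is therefore closed. Suppose that
$\Sigma\neq\emptyset.$

We may assume that $X$ is affine and $\Sigma$ is one closed point
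$x.$ To see this, shrink $X$ so that it is affine and $\Sigma$ is
irreducible. Choose functions $t_1,\dots,t_d$ on $X$ which give a
transcendence basis of the function field of $\Sigma,$ and put
$K=k(t_1,\dots,t_d).$ Pull back $X,$ $\cZ$ and $\cX$ along
$\Spec K\to\bbA^d.$ This is a localization. So it preserves
\eqref{hyp}, reducedness, blow-up squares and regularity, which over
$K$ is the same as smoothness. It replaces $\Sigma$ by the generic
fiber of $\Sigma\to\bbA^d,$ which is a single point. From now on we
take $K$ as the base field and form $I$ and $N$ over it.

Let $Y$ be a reduced projective scheme containing $X$ as an open
subset. Cohomology with support in $x$ is the same on $X$ and on $Y,$
so we have a commutative square
$$\begin{CD}
H^i_x(X,N_X) @>{u}>> H^i(Y,N_Y)\\
@V{w}VV @VV{v}V\\
H^i_x(X,\cO_X) @>>> H^i(Y,\cO_Y).
\end{CD}$$
By Corollary \ref{compare} b) the complex $N_X$ is acyclic away from
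$x,$ so
$$H^i_x(X,N_X)=H^i(X,N_X)=\cH^i(N_X)_x.$$
Thus restriction from $Y$ to $X$ is a left inverse of $u,$ and $u$ is
injective. The map $v$ is injective by Proposition \ref{hodge}.

On the other hand, $\cO_X\to I_X$ has a left inverse by \eqref{hyp}
and Corollary \ref{compare} a). Hence $N_X\to\cO_X$ is zero in the
derived category, and $w=0.$ The injective map $vu$ is therefore
zero. So $\cH^i(N_X)_x=0$ for all $i,$ which contradicts
$x\in\Sigma.$
\end{proof}

\part{Appendix}

\section{Smoothness of the category $D(\cX)$}

We use two standard results. On a scheme the compact objects of the
derived category are the perfect complexes, there is a compact
generator, and the exterior product of compact generators on two
schemes generates on their product
\cite[Thm.~3.1.1, Lemma 3.4.1]{BoVdB}. A compact generator $G$ of the
derived category of a Grothendieck category gives an equivalence
$\bR\Hom(G,-)$ with $D(\bR\End G),$ under which compact objects
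correspond to perfect modules \cite{Ke}.

The use of graphs in the next proof is taken from
\cite[\S5]{Lu2}. We replace the induction on the poset made there by
a bar resolution.

\begin{prop}\label{smooth}
If $\cX$ is a smooth poset scheme, then $D(\cX)\simeq D(A)$ for a
smooth DG algebra $A.$ For any $\sigma:\cX\to X$ the functor
$\bL\sigma^*$ is given by a DG bimodule.
\end{prop}

\begin{proof}
In this proof all pullbacks and tensor products are derived. Choose
compact generators $P_\alpha$ of $D(X_\alpha)$ and put
$G_\alpha=\bL j_{\alpha+}P_\alpha.$ By adjunction
$\bR\Hom(G_\alpha,F)=\bR\Hom(P_\alpha,F_\alpha).$ So
$G=\bigoplus G_\alpha$ is a compact generator of $D(\cX).$ If $P$ is
a compact generator of $D(X),$ the composition map
\begin{equation}\label{compose}
\bR\Hom(P,M)\otimes_{\bR\End P}\bR\Hom(G,\sigma^*P)\to
\bR\Hom(G,\sigma^*M)
\end{equation}
is a quasi-isomorphism for $M=P.$ Both sides preserve triangles and
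direct sums, so it is one for all $M.$ This proves the last
assertion.

Represent the $G_\alpha$ by h-injective complexes and put
$A_{\alpha\beta}=\Hom^\bullet(G_\alpha,G_\beta).$ This complex
computes $\bR\Hom(P_\alpha,f_{\alpha\beta}^*P_\beta)$ if
$\alpha\geq\beta,$ and is acyclic otherwise. Hence
$D(\cX)\simeq D(A)$ for the DG algebra
$$A=B\oplus J,\qquad B=\bigoplus_\alpha A_{\alpha\alpha},\qquad
J=\bigoplus_{\alpha>\beta}A_{\alpha\beta}.$$

For $\alpha\geq\beta$ the $B$-bimodule $A_{\alpha\beta}$ is perfect.
Indeed, $P_\alpha\boxtimes P_\beta^\vee$ is a compact generator on
$X_\alpha\times X_\beta,$ with endomorphism algebra
$A_{\alpha\alpha}\otimes A_{\beta\beta}^{\op}$ by the K\"unneth
formula. Let $\Gamma$ be the graph of $f_{\alpha\beta}.$ The sheaf
$\cO_\Gamma$ is perfect because $X_\alpha\times X_\beta$ is smooth,
and the corresponding module is
$$\bR\Hom(P_\alpha\boxtimes P_\beta^\vee,\cO_\Gamma)=
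\bR\Hom(P_\alpha\otimes f_{\alpha\beta}^*P_\beta^\vee,
\cO_{X_\alpha})=A_{\alpha\beta}.$$

The argument for \eqref{compose}, applied to $f_{\alpha\beta}$ and
$M=f_{\beta\gamma}^*P_\gamma,$ shows that
$A_{\beta\gamma}\otimes_{A_{\beta\beta}}A_{\alpha\beta}\simeq
A_{\alpha\gamma}$ for $\alpha\geq\beta\geq\gamma.$ So for every
$n\geq0$
$$J^{\otimes_Bn}\simeq\bigoplus_{\alpha_0<\dots<\alpha_n}
A_{\alpha_n\alpha_0}$$
is a perfect $B$-bimodule, and it is zero for $n\geq|S|.$

Define $A$-bimodules $M_n$ by $M_0=A$ and the exact triangles
$$M_{n+1}\to A\otimes_BM_n\to M_n.$$
Since $A=B\oplus J,$ we have $M_{n+1}\simeq J\otimes_BM_n$ as
$(B,A)$-bimodules, and thus $M_n\simeq J^{\otimes_Bn}\otimes_BA.$
Hence $M_{|S|}=0,$ and each
$$A\otimes_BM_n\simeq A\otimes_BJ^{\otimes_Bn}\otimes_BA$$
is a perfect $A$-bimodule, being induced from a perfect $B$-bimodule.
By descending induction all $M_n$ are perfect. For $n=0$ this says
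that $A$ is smooth.
\end{proof}

\end{document}
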